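\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\n}{\mathfrak n}
\newcommand{\p}{\partial}
\newcommand{\HH}{\mathcal H}
\newcommand{\ad}{\operatorname{ad}}
\allowdisplaybreaks

\title{Generalized super Kaup--Newell hierarchies for basic Lie superalgebras and the classification of their Hamiltonian structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A generalized super Kaup--Newell (KN) hierarchy is constructed for every basic Lie superalgebra other than $\mathfrak{psl}(2|2)$, every regular Cartan element and every endomorphism $\nu$ of the Cartan subalgebra. Each hierarchy has an infinite sequence of compatible weakly nonlocal Hamiltonian operators, and these span all of its weakly nonlocal Hamiltonian operators. A local Hamiltonian operator exists exactly when $\nu=0$ or $\nu+\nu^*=-1$. A local symplectic operator exists exactly when $\nu=-1$ or $\nu+\nu^*=-1$. Each is unique up to a factor, so no hierarchy of the family has a local bi-Hamiltonian structure.
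\end{abstract}

\section{Introduction}

Many soliton hierarchies have super extensions whose spectral matrices take values in a Lie superalgebra. Their Hamiltonian forms are usually found from the supertrace identity \cite{Hu,MHQ}. That identity supplies the gradients of the conserved functionals. It does not show that the operators acting on them satisfy the Jacobi identity, or that no other such operators exist.

The KN, Chen--Lee--Liu (CLL) and Gerdjikov--Ivanov (GI) equations \cite{KN,CLL,GI} lie in a one-parameter family related by Kundu's gauge transformation \cite{Kundu}. Multi-Hamiltonian forms of this family were given by Fan \cite{Fan} and Yan \cite{Yan}. The KN hierarchy also has Lie-algebraic extensions \cite{Fordy,FGZ} and super extensions \cite{GW,TXS}. In Ref.~\cite{HXZ}, Hu, Xia and Zhang combined the parameter with the super extension through the $\mathfrak{osp}(1|2)$ spectral problem
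\begin{equation}\label{hxz}
\phi_x=\begin{pmatrix}\lambda+\omega&q&\alpha\\ \lambda r&-\lambda-\omega&\lambda\beta\\ \lambda\beta&-\alpha&0\end{pmatrix}\phi,\qquad \omega=\mu(qr+2\alpha\beta),
\end{equation}
with $q,r$ even and $\alpha,\beta$ odd. For $\mu\ne-\frac12$ they presented a bi-Hamiltonian form with nonlocal operators, stating the Jacobi identity and compatibility without proof. More recent constructions of AKNS type treat larger orthosymplectic superalgebras \cite{WZL} and color Lie algebras \cite{Zhang}.

Here we extend \eqref{hxz} to basic Lie superalgebras, with a matrix $\nu$ in place of $2\mu$, and prove the multi-Hamiltonian property for every $\nu$ (Theorem~\ref{T1}). Our main result, Theorem~\ref{T2}, then determines \emph{all} weakly nonlocal Hamiltonian operators and all local symplectic operators of these hierarchies. In particular, the hierarchy of \eqref{hxz} has a local structure of either kind only for $\mu=0,-\frac14,-\frac12$, which give super KN, CLL and GI equations. For $\mathfrak{sl}_2$ the existence of local structures in these three cases is classical. To our knowledge the completeness statement is new even there.

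Several tools come from earlier work. The transformation to AKNS form is the classical Wakimoto map studied for simple Lie algebras by Feigin and Frenkel \cite{FF}, and the dressing is that of Drinfeld and Sokolov \cite{DS}. The computation of nonlocal tails follows Maltsev and Novikov's treatment of the NLS equation \cite{MN}. Kersten, Krasil'shchik and Verbovetsky \cite{KKV} showed that invariance can imply the Jacobi identity for local operators. We prove a nonlocal version by a resonance argument in the symbolic representation, in the spirit of \cite{ZS,MiN}.

Section 2 constructs the hierarchies. Section 3 establishes their super bi-Hamiltonian structures, and Section 4 classifies these structures. Section 5 contains conclusions.

\section{Hierarchies of generalized super KN equations}

Let $\g$ be a basic Lie superalgebra. That is, $\g$ is complex, finite-dimensional and simple, with reductive even part and an even nondegenerate invariant supersymmetric form $(\,,)$. Simple Lie algebras are included. We exclude $\mathfrak{psl}(2|2)$, so that all root spaces $\g_\gamma$ are one-dimensional \cite{Kac}. The Cartan subalgebra $\h$ is even and the roots span $\h^*$. Choose any system of positive roots and write
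\[
\g=\n_-\oplus\h\oplus\n_+,\qquad \n=\n_+\oplus\n_-,\qquad Y=Y_-+Y_\h+Y_+ .
\]
All $\g$-valued quantities are even, so odd root vectors carry odd coefficients. Brackets and the form then obey the ordinary Lie algebra rules. We identify $\g$ with its adjoint image, write $\p=\p_x$, and denote adjoints by $*$.

Fix $\nu\in\operatorname{End}\h$ and $h\in\h$ with $\gamma(h)\neq0$ for all roots $\gamma$. The potential $u=u_++u_-$ takes values in $\n$. Since $\ad h$ is invertible on the nilpotent algebra $\n_-$, there is a unique $g\in\exp\n_-$, polynomial in $u_-$, with $ghg^{-1}=h+u_-$. The spatial spectral problem is
\begin{equation}\label{M}
\phi_x=M\phi,\qquad M=\lambda(h+u_-)+u_++\omega,\qquad \omega=\nu m,\quad m=(g^{-1}u_+g)_\h .
\end{equation}

We first solve the stationary zero curvature equation, regarding $\omega$ for the moment as an independent $\h$-valued field. The gauge transformation by $g$ turns $M$ into $\lambda h+U$, where $U=g^{-1}(u_++\omega)g-g^{-1}g_x$ and $U_\h=\omega+m$. We look for
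\begin{equation}\label{dress}
M=T(\lambda h+\sigma)T^{-1}+T_xT^{-1},\qquad T=g\exp\sum_{n\ge1}\tau_n\lambda^{-n},\qquad \sigma=\sum_{n\ge0}\sigma_n\lambda^{-n},
\end{equation}
with $\tau_n\in\n$ and $\sigma_n\in\h$. At order $\lambda^{-n}$ this expresses $[\tau_{n+1},h]+\sigma_n$ through earlier terms. Hence all $\tau_n,\sigma_n$ are differential polynomials without constant term, and $\sigma_0=\omega+m$.

For a constant $H\in\h$, the series $V=THT^{-1}=\sum_{n\ge0}V_n\lambda^{-n}$ satisfies $V_x=[M,V]$. Thus $V_0\in H+\n_-$ and
\begin{equation}\label{stat}
[h+u_-,V_0]=0,\qquad V_{n,x}=[u_++\omega,V_n]+[h+u_-,V_{n+1}].
\end{equation}
Put $X_n=(V_{n+1})_++(V_n)_-$. Put $a_n=(V_n)_\h$ for $n\geq1$, and $a_0=0$. For $Y\in\n$ and $\theta\in\h$ define
\begin{equation}\label{AB}
\begin{aligned}
AY&=[h+u_-,Y_-]+[h+u_-,Y_+]_++[u_+,Y_-]_+,\\
BY&=Y_x-[\omega,Y]-[u_+,Y_+]-[u_+,Y_-]_--[u_-,Y_+]_-,\\
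S\theta&=[\theta,u],\qquad S^*Y=[u,Y]_\h .
\end{aligned}
\end{equation}
The operators $A$ and $B$ are skew-adjoint. The operator $A$ is block triangular, and each diagonal block is $\ad h$ plus terms that lower the root. So $A^{-1}$ is polynomial in $u$. The components of \eqref{stat} in $\n_\pm$ and $\h$ give the recursion relations
\begin{equation}\label{rec}
AX_0=SH,\qquad AX_{n+1}-Sa_{n+1}=BX_n,\qquad a_{n,x}=S^*X_n\qquad(n\ge0).
\end{equation}

Varying \eqref{dress} and pairing with $V$ gives
\begin{equation}\label{var}
(V,\delta M)=(H,\delta\sigma)+\p\,(V,\delta T\,T^{-1}).
\end{equation}
At order $\lambda^0$ the last term vanishes, because $(V_0,\delta g\,g^{-1})=0$. Hence $(X_0,\delta u)=(H,\delta m)$. In other words $X_0=GH$, where $G:\h\to\n$ is polynomial in $u$ and $G^*$ is the differential of $m$. By \eqref{rec},
\begin{equation}\label{id}
AG=S,\qquad S^*G=0,\qquad G^*A=-S^*,\qquad G^*S=0 .
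\end{equation}
Now restore $\omega=\nu m$, and set $\HH_0=\int(H,m)\,dx$ and $\HH_n=\int(H,\sigma_n)\,dx$ for $n\ge1$. Since $\delta\omega=\nu G^*\delta u$, Eq.~\eqref{var} yields
\begin{equation}\label{grad}
\Gamma_n:=\frac{\delta\HH_n}{\delta u}=X_n+G\nu^*a_n,\qquad S^*\Gamma_n=a_{n,x}.
\end{equation}

For $n\ge1$ we take the auxiliary spectral problem
\[
\phi_{t_n}=N^{(n)}\phi,\qquad N^{(n)}=\sum_{j=0}^{n-1}\lambda^{n-j}V_j+(V_n)_++\Delta_n,\qquad\Delta_n\in\h .
\]
By \eqref{stat} and \eqref{rec},
\[
N^{(n)}_x-[M,N^{(n)}]=\lambda Y_-+Y_++\Delta_{n,x},\qquad Y=BX_{n-1}+S\Delta_n .
\]
The zero curvature equation is therefore equivalent to $u_{t_n}=Y$ and $\omega_{t_n}=\Delta_{n,x}$. By \eqref{rec} and \eqref{id}, the first of these implies $m_{t_n}=G^*BX_{n-1}=-a_{n,x}$. The second then holds with $\Delta_n=-\nu a_n$. We obtain the \emph{generalized super KN hierarchy}
\begin{equation}\label{hier}
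u_{t_n}=K_n:=AX_n-S(1+\nu)a_n=BX_{n-1}-S\nu a_n,\qquad n\ge1,
\end{equation}
whose right-hand sides are differential polynomials. We add $K_0=[H,u]$.

Both $K_n$ and $\Gamma_n$ are linear in $H$. We regard them as maps $\h\to\n$, so that $K_0=S$ and $\Gamma_0=G$. Put $D=\ad h|_\n$ and $Z=D^{-1}\p$. By \eqref{rec}, the parts linear in $u$ are
\begin{equation}\label{lin}
K_n^{\rm lin}H=Z^n[H,u],\qquad \Gamma_n^{\rm lin}H=D^{-1}Z^n[H,u].
\end{equation}

\medskip\noindent\textbf{The case $\g=\mathfrak{osp}(1|2)$.} Take $h=\operatorname{diag}(1,-1,0)$ and $(X,Y)=\operatorname{Str}XY$, and write
\[
(b,c,\rho,\eta)=\begin{pmatrix}0&b&\rho\\ c&0&\eta\\ \eta&-\rho&0\end{pmatrix},\qquad u=(q,r,\alpha,\beta),\qquad p=qr+2\alpha\beta .
\]
Since $(m,h)=(u_+,u_-)=p$, we have $m=\frac12ph$. So \eqref{M} is \eqref{hxz} with $\nu=2\mu$. Here
\begin{align*}
A(b,c,\rho,\eta)&=(2b,\ -2c+2\beta\eta,\ \rho-\beta b+q\eta,\ -\eta),\\
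B(b,c,\rho,\eta)&=(b_x-2\mu pb+2\alpha\rho,\ c_x+2\mu pc,\ \rho_x-\mu p\rho,\ \eta_x+\mu p\eta+\alpha c-r\rho).
\end{align*}
For $H=h$ the recursion gives $X_0=u$, $a_1=-m$ and $K_1=u_x$. Its next step, with $a_2$ read off from $(V,V)=(h,h)$, gives
\begin{align*}
X_1&=\big(\tfrac12q_x,\ -\tfrac12r_x-\beta\beta_x,\ \alpha_x+\tfrac12q_x\beta+q\beta_x,\ -\beta_x\big)-(\mu+\tfrac12)p\,u,\\
a_2&=\big(\tfrac14(qr_x-q_xr)+\alpha\beta_x-\alpha_x\beta+\tfrac32q\beta\beta_x+(\mu+\tfrac38)p^2\big)h .
\end{align*}
The first nonlinear flow is $u_{t_2}=BX_1-2\mu[a_2,u]$. For $\alpha=\beta=0$ it becomes
\begin{equation}\label{kundu}
\begin{aligned}
2q_t&=q_{xx}-2(1+2\mu)qrq_x-(1+4\mu)q^2r_x-\mu(1+4\mu)q^3r^2,\\
2r_t&=-r_{xx}-2(1+2\mu)qrr_x-(1+4\mu)r^2q_x+\mu(1+4\mu)q^2r^3 .
\end{aligned}
\end{equation}
This is the KN, CLL and GI system for $\mu=0,-\frac14,-\frac12$ respectively.

The expressions for $X_1$ and $a_2$ agree with \cite{HXZ}, but the flows printed there need a correction. In the notation of that paper, the $(1,1)$ entry of the zero curvature equation is $\omega_{t_n}=a_{n,x}+a_x$, and its Eq.~(2.10) omits $a_{n,x}$. All statements below concern the flows \eqref{hier}.

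\section{Super bi-Hamiltonian structures}

We identify covectors with $\n$-valued functions by means of the form. An operator is \emph{local} if it is a differential operator with differential polynomial coefficients. It is \emph{weakly nonlocal} if it is a local operator plus a finite sum of terms $v\,\p^{-1}y^*$, called its \emph{tail}. Here $v,y$ are $\n$-valued differential polynomials and $y^*=(y,\cdot)$. We write $Q(v)$ for the value of an operator $Q$ on $v$, as opposed to a composition.

To treat $\p^{-1}$ rigorously we use symbols. A \emph{tensor of rank $s$} is a formal series $F=\sum_dF^{(d)}$ of functionals, where $F^{(d)}$ has degree $d$ in $u$ and is linear in $s$ test vectors or covectors. Hamiltonians, vector fields and operators have ranks $0$, $1$ and $2$. Polarize $F^{(d)}$ and insert $d+s$ plane waves $e^{k_ix}v_i$, with $v_i\in\g_{\gamma_i}$ carrying independent coefficients of the proper parity. The result is a function on the hyperplane $\sum k_i=0$, called the \emph{symbol}. Local densities modulo total derivatives correspond exactly to polynomial symbols. We allow all rational symbols with $d+s\ge2$, and let $\p^{-1}$ divide by the wave number. Then $\p^{-1}$ is skew-adjoint and inverts $\p$ on differential polynomials without constant term.

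Contracting two tensors replaces the wave number of the contracted argument by a sum of other wave numbers. Each factor has at least one further argument, so its wave numbers still range over its whole hyperplane. The substitution is therefore defined for rational symbols.

Operator products, Lie derivatives, Schouten brackets, exterior derivatives and changes of variables $u\mapsto u+O(u^2)$ are, in each degree, finite sums of such contractions. Their usual identities remain valid. Indeed, in a fixed degree and at a generic point, an identity involves only finitely many values of the symbols. These values can be interpolated by polynomial symbols with the same symmetries, for which the identity is known. Finally, an operator whose term of degree zero is invertible is inverted by a geometric series.

A skew-adjoint operator $P$ from covectors to vectors is \emph{Hamiltonian} if its Schouten bracket $[P,P]$ vanishes. A skew-adjoint operator from vectors to covectors is \emph{symplectic} if its two-form is closed. A tensor is \emph{invariant} under $u_t=K$ if its Lie derivative vanishes. For $P$ this means $P_t=K'P+PK'^*$, where $K'$ is the linearization of $K$. A Hamiltonian flow leaves its Hamiltonian or symplectic operator invariant.

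\begin{lemma}\label{rigid}
Let $F$ be a tensor of rank $s$ invariant under the flow $K_2h$. If $s\ge3$, or if $s=2$ and $F^{(0)}=0$, then $F=0$.
\end{lemma}

\begin{proof}
Suppose that $F^{(d)}$ is the lowest nonzero term, so that $d+s\geq3$. By \eqref{lin} the linear part of the flow is $D^{-1}\p^2$. This operator is skew-adjoint, so to lowest order it governs $u$, vectors and covectors alike. In degree $d$, invariance therefore says that the symbol of $F^{(d)}$ times $\sum_{i=1}^{d+s}k_i^2/\gamma_i(h)$ is zero. After eliminating the last wave number, this polynomial contains the monomial $k_1k_2$. So it is nonzero on the hyperplane, which is a contradiction.
\end{proof}

The next lemma is the device used in \cite{MN}. We apply it to tails whose coefficients are even and vanish at $u=0$.

\begin{lemma}\label{tail}
Let $Q$ and $\tilde Q$ be weakly nonlocal, with tails $\sum v\,\p^{-1}y^*$ and $\sum\tilde v\,\p^{-1}\tilde y^*$. If every $(y,\tilde v)$ is a total derivative, then $Q\tilde Q$ is weakly nonlocal, with tail
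\[
\sum Q(\tilde v)\,\p^{-1}\tilde y^*+\sum v\,\p^{-1}\big(\tilde Q^*(y)\big)^*.
\]
\end{lemma}

\begin{proof}
For a local operator $C$, the tails of $C\circ\tilde v\,\p^{-1}$ and $\p^{-1}y^*\circ C$ are $C(\tilde v)\p^{-1}$ and $\p^{-1}(C^*(y))^*$. If $(y,\tilde v)=e_x$, then $\p^{-1}e_x\p^{-1}=e\,\p^{-1}-\p^{-1}e$. Adding these contributions gives the formula.
\end{proof}

Put $\chi=1+\nu+\nu^*$ and define
\begin{align}
P_0&=A-S\chi\,\p^{-1}S^*,\label{P0}\\
P_1&=B+S\nu G^*-G\nu^*S^*-K_1\nu^*\p^{-1}S^*-S\nu\,\p^{-1}K_1^*.\label{P1}
\end{align}
By \eqref{id}, $P_0^{-1}=A^{-1}-G\chi\,\p^{-1}G^*$. Set
\[
L=P_1P_0^{-1},\qquad P_k=L^kP_0,\qquad \Omega_k=P_0^{-1}L^k .
\]
For a polynomial $\pi=\sum\pi_{ij}z^iw^j$ with coefficients in $\operatorname{End}\h$, write
\[
K[\pi]=-\sum K_i\pi_{ij}\p^{-1}K_j^*,\qquad \Gamma[\pi]=-\sum\Gamma_i\pi_{ij}\p^{-1}\Gamma_j^* .
\]

\begin{theorem}\label{T1}
For every $\nu$ and all $k,n\ge0$ the following hold.
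\begin{enumerate}
\item[(a)] $P_k(\Gamma_n)=K_{n+k}$ and $\Omega_k(K_n)=\Gamma_{n+k}$. The flows commute and conserve all the $\HH_n$.
\item[(b)] $P_k$ and $\Omega_k$ are invariant under \eqref{hier}. Every linear combination of the $P_k$ is Hamiltonian, and every $\Omega_k$ is symplectic.
\item[(c)] $P_k$ and $\Omega_k$ are weakly nonlocal, with tails $K[\pi_k]$ and $\Gamma[\psi_k]$, where
\begin{equation}\label{pis}
\pi_k=\frac{zw^k-wz^k}{z-w}+z^k\nu^*+w^k\nu,\qquad
\psi_k=\frac{z^{k+1}-w^{k+1}}{z-w}+z^k\nu+w^k\nu^* .
\end{equation}
\end{enumerate}
In particular, the hierarchy has the super bi-Hamiltonian form
\[
u_{t_n}=P_0\frac{\delta\HH_n}{\delta u}=P_1\frac{\delta\HH_{n-1}}{\delta u},\qquad n\ge1 .
\]
\end{theorem}

\begin{proof}
\emph{Step 1: two local Hamiltonian operators.} Let $B_0=B|_{\omega=0}$. From \eqref{AB},
\begin{align*}
(Y',AY)&=(h+u_-,[Y_-,Y'_+]+[Y_+,Y'_-])+(u_+,[Y_-,Y'_-]),\\
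(Y',B_0Y)&=(Y',Y_x)-(u_+,[Y_+,Y'_-]+[Y_-,Y'_+])-(u_-,[Y_+,Y'_+]).
\end{align*}
The first line is the Lie--Poisson bracket of $\n_-\ltimes(\g/\n_-)$, with the central subalgebra $\h$ fixed at the level $h$. The second is the current algebra bracket of $\n_+\ltimes\n_+^*$, on which $(\,,)$ is invariant. Hence $A$ and $B_0$ are Hamiltonian.

\emph{Step 2: factorization.} For $\kappa\in\operatorname{End}\h$ put
\[
E_\kappa=1+S\kappa\,\p^{-1}G^*,\qquad E_\kappa^*=1-G\kappa^*\p^{-1}S^*.
\]
By \eqref{id}, $E_\kappa AE_\kappa^*=A-S(\kappa+\kappa^*)\p^{-1}S^*$. For $\kappa=\chi/2$ this is $P_0$.

Next, $E_\nu^*(\Gamma_n)=X_n$ by \eqref{grad}, and $G^*B(X_n)=-a_{n+1,x}$. Therefore
\begin{equation}\label{EB}
E_\nu BE_\nu^*(\Gamma_n)=E_\nu B(X_n)=K_{n+1}.
\end{equation}
The operator $BE_\nu^*$ has tail $-B(G)\nu^*\p^{-1}S^*$. By Lemma~\ref{tail} and the case $n=0$ of \eqref{EB}, the tail of $E_\nu BE_\nu^*$ is that of \eqref{P1}. Its differential part is $B+S\nu G^*-G\nu^*S^*$, since only the term $\p$ of $B$ can cancel a factor $\p^{-1}$. Thus $P_1=E_\nu BE_\nu^*$.

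\emph{Step 3: $P_0$ and $P_1$ are Hamiltonian.} Consider the change of variables
\[
u=e^{\ad\theta}v,\qquad\theta=\kappa\,\p^{-1}m(v).
\]
Since $G^*S=0$, we have $m(u)=m(v)$. So the change is inverted by $\kappa\mapsto-\kappa$, and its linearization is $E_\kappa e^{\ad\theta}$. Conjugation by $e^{\ad\theta}$ takes $A(v)$ to $A(u)$, and $B_0(v)$ to $B_0(u)-\ad(\kappa m)$. Hence $P_0$ is the image of $A$ for $\kappa=\chi/2$, and $P_1$ is the image of $B_0$ for $\kappa=\nu$. Both are therefore Hamiltonian.

\emph{Step 4: proof of (a).} Eqs.~\eqref{id} and \eqref{grad} give
\[
P_0(\Gamma_n)=AX_n+S\nu^*a_n-S\chi a_n=K_n .
\]
Together with \eqref{EB}, this gives $L(K_n)=K_{n+1}$ and $L^*(\Gamma_n)=\Gamma_{n+1}$. The stated relations follow. By skew-adjointness of $P_0$ and $P_1$, and then \eqref{grad},
\begin{equation}\label{inv}
\int(\Gamma_iH,K_jH')\,dx=\int(\Gamma_{i+1}H,K_{j-1}H')\,dx=\dots=\int(\Gamma_{i+j}H,SH')\,dx=0 .
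\end{equation}
So the Hamiltonians are in involution, and the flows commute.

\emph{Step 5: proof of (b).} Each flow \eqref{hier} is Hamiltonian for both $P_0$ and $P_1$. It therefore preserves them, and hence also $L$, $P_k$ and $\Omega_k$. The operators $P_k$ and $\Omega_k$ are skew-adjoint, being palindromic products of an odd number of skew-adjoint factors. The tensors $[P_k,P_l]$ and $d\Omega_k$ are invariant and have rank $3$. They vanish by Lemma~\ref{rigid}.

\emph{Step 6: proof of (c).} The formulas for $\pi_0=\psi_0=\chi$ are the tails of $P_0$ and $P_0^{-1}$. By \eqref{inv}, Lemma~\ref{tail} applies to each product below. For $L=P_1P_0^{-1}$ it gives the tail
\[
-K_1(1+\nu)\p^{-1}\Gamma_0^*+K_0\nu\,\p^{-1}\Gamma_1^* .
\]
For $P_{k+1}=LP_k$ and $\Omega_{k+1}=\Omega_kL$ it gives, using (a),
\[
\pi_{k+1}=z\pi_k-(1+\nu)zw^k+\nu w^{k+1},\qquad
\psi_{k+1}=w\psi_k+(1+\nu)z^{k+1}-\nu z^kw .
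\]
These recursions are solved by \eqref{pis}.
\end{proof}

\section{Classification of the super Hamiltonian structures}

In this section \emph{invariant} means invariant under the second flows $K_2H$, $H\in\h$. If the numbers $\gamma(h)$ are pairwise distinct, as they are for $\mathfrak{osp}(1|2)$ and $\mathfrak{sl}_2$, it is enough to require invariance under the single flow $K_2h$. The Jacobi identity is not assumed.

The first step is to show that an invariant operator acts by the same function of $L$ on all root spaces.

\begin{lemma}\label{fL}
Let $R$ be an invariant operator from vectors to vectors such that $R^{(0)}D$ is skew-adjoint. Suppose that the symbols of $R^{(0)}$ and $R^{(1)}$ have the form $F_0+F_1/k_{\rm in}+F_2/k_{\rm out}$, where the $F_i$ are polynomials and $k_{\rm in},k_{\rm out}$ are the wave numbers of the argument and of the value. Then $R=f(L)$ for some $f\in z^{-1}\mathbb C[z]$.
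\end{lemma}

\begin{proof}
In degree zero, invariance says that $R^{(0)}$ commutes with $Z^2\ad H$. On $\g_\gamma$ this operator is $\gamma(H)\gamma(h)^{-2}\p^2$. The functionals $\gamma/\gamma(h)^2$ are pairwise distinct, as one sees by first evaluating them at $h$. Hence $R^{(0)}$ preserves each root space and acts on $\g_\gamma$ as $f_\gamma(Z)$, with $f_\gamma\in z^{-1}\mathbb C[z]$. When the $\gamma(h)$ are distinct, $H=h$ alone gives this conclusion. Since $Z^*=Z$, skew-adjointness of $R^{(0)}D$ gives $f_{-\gamma}=f_\gamma$.

We have $L^{(0)}=Z$. So $RL-LR$ is invariant and vanishes in degree zero, and by Lemma~\ref{rigid} it is zero.

Take roots with $\gamma+\gamma'\ne0$ and $[\g_{\gamma'},\g_\gamma]\ne0$. Consider the degree-one entry from $\g_\gamma$ to $\g_{\gamma+\gamma'}$, with the field in $\g_{\gamma'}$. Write $k_{\rm in}=\gamma(h)z$ and $k_{\rm out}=(\gamma+\gamma')(h)w$. The variables $z,w$ are independent, and $RL=LR$ gives
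\begin{equation}\label{key}
\big(f_{\gamma+\gamma'}(w)-f_\gamma(z)\big)L^{(1)}(z,w)=(w-z)R^{(1)}(z,w).
\end{equation}
The terms of $P_0$ and $P_1$ that contain $\nu$ or $\chi$ have degree at least two. Therefore
\[
L^{(1)}=(B^{(1)}-ZA^{(1)})D^{-1}.
\]
By \eqref{AB}, each of the six possible sign patterns of $(\gamma',\gamma,\gamma+\gamma')$ occurs in exactly one of $A^{(1)}$ and $-B^{(1)}$, as the bracket with $u$. So the entry $L^{(1)}(z,w)$ is a nonzero constant times $1$ or $w$. By hypothesis $R^{(1)}$ has no pole along $w=z$. Setting $w=z$ in \eqref{key} gives $f_{\gamma+\gamma'}=f_\gamma$. Exchanging the two roots, we conclude that $f_\gamma=f_{\gamma'}$.

Let $f$ be one of the $f_\gamma$, and let $\g'$ be the subalgebra generated by the root spaces with $f_\gamma=f$. By the above, every other root space commutes with $\g'$. As $\h$ normalizes $\g'$, it is an ideal, and so $\g'=\g$. Any other root space would then be central, so there is none. Thus $R^{(0)}=f(Z)$, and Lemma~\ref{rigid} applied to $R-f(L)$ completes the proof.
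\end{proof}

The next lemma will remove the term $z^{-1}$ from $f$.

\begin{lemma}\label{neg}
The operator $P_{-1}=P_0P_1^{-1}P_0$ is not weakly nonlocal.
\end{lemma}

\begin{proof}
The symbol of a weakly nonlocal operator is a sum of homogeneous functions of degree at least $-1$ in the wave numbers. We exhibit a nonzero component of degree $-2$ in $P_{-1}$. We have
\[
P_{-1}^{(1)}=A^{(1)}\p^{-1}D+D\p^{-1}A^{(1)}-D\p^{-1}B^{(1)}\p^{-1}D .
\]
If $\g\ne\mathfrak{sl}_2$, then $\n_+$ is not abelian, so $B^{(1)}\neq0$. The last term is then such a component.

Let $\g=\mathfrak{sl}_2$ and $u=(q,r)$. After rescaling $\lambda$ and $r$ we may take $h=\operatorname{diag}(1,-1)$. The entries of \eqref{P0} and \eqref{P1} from $\n_+$ to $\n_+$ are
\[
2+2(1+2\nu)\,q\p^{-1}r,\qquad \p+\nu\,(\p\,q\p^{-1}r+q\p^{-1}r\,\p-qr),
\]
where all products are compositions. The off-diagonal entries are quadratic in $u$. So the same entry of $P_{-1}^{(2)}$ is
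\[
4(1+\nu)\big(\p^{-1}q\p^{-1}r+q\p^{-1}r\p^{-1}\big)+4\nu\,\p^{-1}qr\,\p^{-1}.
\]
Let $k$ be the wave number after multiplication by $r$. The symbol of this entry is
\[
\frac{4\big[(1+\nu)(k_{\rm in}+k_{\rm out})+\nu k\big]}{k_{\rm in}\,k\,k_{\rm out}} .
\]
The three wave numbers are independent, so the symbol is nonzero for every $\nu$, and it has degree $-2$.
\end{proof}

\begin{theorem}\label{T2}
For the hierarchy \eqref{hier} the following hold.
\begin{enumerate}
\item[(a)] The invariant skew-adjoint weakly nonlocal operators from covectors to vectors are exactly the finite sums $\sum_{k\ge0}c_kP_k$ with constant $c_k$. All of them are Hamiltonian and pairwise compatible.
\item[(b)] A nonzero invariant local Hamiltonian operator exists if and only if $\nu=0$ or $\nu+\nu^*=-1$. It is a multiple of $B$ in the first case and of $A$ in the second.
\item[(c)] A nonzero invariant local symplectic operator exists if and only if $\nu=-1$ or $\nu+\nu^*=-1$. It is a multiple of $\Omega_1$ in the first case and of $A^{-1}$ in the second.
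\end{enumerate}
In particular, no hierarchy \eqref{hier} has two linearly independent local Hamiltonian operators.
\end{theorem}

\begin{proof}
(a) Let $P$ be such an operator and put $R=PP_0^{-1}$. Then
\[
R^{(0)}D=P^{(0)},\qquad R^{(1)}=\big(P^{(1)}-P^{(0)}D^{-1}A^{(1)}\big)D^{-1}.
\]
In degrees $0$ and $1$, a term $v\,\p^{-1}y^*$ can only have the denominator $k_{\rm in}$ or $k_{\rm out}$. So Lemma~\ref{fL} applies, and $P=\sum_{k\ge-1}c_kP_k$. Theorem~\ref{T1}(c) and Lemma~\ref{neg} force $c_{-1}=0$. The converse is Theorem~\ref{T1}.

(b) By (a), we must decide when $\sum c_kP_k$ is local. Its tail is $K[\pi]$ with $\pi=\sum c_k\pi_k$. Evaluate the quadratic part of this tail on plane waves $u_i\in\g_{\gamma_i}$ with wave numbers $k_i=\gamma_i(h)z_i$, $i=1,2$, and on a covector $Y$ with wave number $k$. Let $h_\gamma\in\h$ be dual to $\gamma$. By \eqref{lin}, the result is
\begin{equation}\label{pole}
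-\frac{\gamma_1\big(\pi(z_1,z_2)h_{\gamma_2}\big)}{k+k_2}\,(u_2,Y)\,u_1+(1\leftrightarrow2).
\end{equation}
The two terms have poles on different hyperplanes, and the roots span $\h^*$. Hence the operator is local if and only if $\pi=0$.

Each $\pi_k$ is homogeneous of degree $k$, so $\pi=0$ means $c_k\pi_k=0$ for every $k$. Now
\[
\pi_0=\chi,\qquad \pi_1=z\nu^*+w\nu,
\]
while for $k\ge2$ the monomial $z^{k-1}w$ occurs in $\pi_k$ with coefficient $-1$. Thus $c_k=0$ for $k\geq2$, and $c_0\chi=c_1\nu=0$. The conditions $\chi=0$ and $\nu=0$ exclude each other. They give $P_0=A$ and $P_1=B$ respectively.

(c) Let $\Omega$ be local, skew-adjoint and invariant, and put $R=P_0\Omega$. Then $R^{(0)}$ and $R^{(1)}$ have polynomial symbols, and $R^{(0)}D=D\Omega^{(0)}D$ is skew-adjoint. By Lemma~\ref{fL}, $R=f(L)$, and $f$ is a polynomial because $R^{(0)}$ is local. So $\Omega=\sum_{k\ge0}c_k\Omega_k$.

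By \eqref{lin}, formula \eqref{pole} also holds for $\Gamma[\psi]$, with $\psi$ in place of $\pi$, up to the factor $1/(\gamma_1(h)\gamma_2(h))$. Hence $\Omega$ is local if and only if $c_k\psi_k=0$ for every $k$. Here
\[
\psi_0=\chi,\qquad\psi_1=z(1+\nu)+w(1+\nu^*),
\]
and for $k\geq2$ the monomial $z^{k-1}w$ occurs in $\psi_k$ with coefficient $1$. The conditions $\chi=0$ and $\nu=-1$ exclude each other, and the claim follows.
\end{proof}

The proof treats one degree in $u$ at a time. So Theorem~\ref{T2} remains true if the operators are allowed to have coefficients that are analytic at the zero jet, rather than polynomial.

For $\mathfrak{osp}(1|2)$ we have $\nu=2\mu$. In terms of left variational derivatives, the gradient of a functional $F$ is
\[
(b,c,\rho,\eta)=\Big(\frac{\delta F}{\delta r},\ \frac{\delta F}{\delta q},\ -\frac12\frac{\delta F}{\delta\beta},\ \frac12\frac{\delta F}{\delta\alpha}\Big).
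\]
Inserting this in the expressions for $A$ and $B$ from Section 2 gives the following.

\begin{corollary}
The hierarchy of the spectral problem \eqref{hxz} is super bi-Hamiltonian for every $\mu$, including $\mu=-\frac12$. Its first nonlinear flow has a local Hamiltonian operator exactly for $\mu=0$ and $\mu=-\frac14$. Acting on the left variational derivatives with respect to $(q,r,\alpha,\beta)$, this operator is a multiple of
\[
\begin{pmatrix}0&\p&0&-\alpha\\ \p&0&0&0\\ 0&0&0&-\frac12\p\\ \alpha&0&\frac12\p&\frac12r\end{pmatrix}\quad(\mu=0),\qquad
\begin{pmatrix}0&2&0&0\\ -2&0&\beta&0\\ 0&-\beta&\frac12q&-\frac12\\ 0&0&-\frac12&0\end{pmatrix}\quad(\mu=-\tfrac14).
\]
The flow has a local symplectic operator exactly for $\mu=-\frac14$ and $\mu=-\frac12$.
\end{corollary}

The same values of $\mu$ are obtained for $\mathfrak{sl}_2$, that is, for the system \eqref{kundu}. In particular, the GI system has no nonzero local Hamiltonian operator.

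\section{Conclusion and discussions}

We have constructed generalized super KN hierarchies for basic Lie superalgebras and found all their weakly nonlocal Hamiltonian operators. Locality singles out three types. The KN type $\nu=0$ has a local Hamiltonian operator, the GI type $\nu=-1$ has a local symplectic operator, and the CLL type $\nu+\nu^*=-1$ has both. In rank $\ell$ the CLL type is a family with $\ell(\ell-1)/2$ parameters, while the other two types are single points.

The classification refers to the variables $u$ and to coefficients regular at $u=0$. It does not exclude further local structures after a singular change of variables, which does produce them for the NLS equation \cite{MN}. We have not treated self-consistent sources, nor non-regular elements $h$, for which the root spaces are no longer separated by the flows.

\end{document}
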